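\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}

\newtheorem{thmintro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem*{thmnn}{Theorem}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Vect}{\mathbf{V}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\gen}{\mathrm{gen}}
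\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{An unstable comparison theorem over infinite perfect fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Djament and Touz\'e proved that, over an infinite perfect field $k$ of positive characteristic, generic extensions of strict polynomial functors agree with extensions of ordinary functors. We prove a version of their theorem in finite rank. For every finite-dimensional rational $\GL_n$-module, generic cohomology injects into the cohomology of the discrete group $\GL_n(k)$, and the two agree in degrees at most $n$. The range does not depend on the module, and the theorem for functors follows by letting $n$ grow. We also treat isotropic reductive groups, and coefficients twisted by several field embeddings.
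\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a perfect field of characteristic $p>0$. A strict polynomial functor over $k$ \cite{FS} has an underlying ordinary functor, defined on the category $\Vect_k$ of finite-dimensional vector spaces. Two such functors $F_1$, $F_2$ therefore have two kinds of extensions. Those computed among ordinary functors are denoted by $\Ext^*_{k[\Vect_k]}(F_1,F_2)$. Those computed in the category $\Pp_k$ of strict polynomial functors give, in the colimit over Frobenius twists, the generic extensions $\Ext^*_\gen(F_1,F_2)$. The two kinds agree over big finite fields, by the strong comparison theorem of \cite{FFSS}. Djament and Touz\'e extended this theorem to $\Fp$-linear additive categories, and obtained in particular the following result \cite[Thm 1]{DT}.

\begin{thmnn}
If the perfect field $k$ is infinite, then $\Ext^*_\gen(F_1,F_2)\simeq\Ext^*_{k[\Vect_k]}(F_1,F_2)$.
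\end{thmnn}

This is a statement about $\GL_n$ for large $n$. Let $M$ be a finite-dimensional rational $\GL_n$-module, and let $M^{[r]}$ be its restriction along the $r$-th power of the Frobenius morphism. That morphism is an automorphism of the discrete group $\GL_n(k)$, so there is a comparison map
\[\Phi:\rmH^*_\gen(\GL_n;M):=\colim_r \rmH^*(\GL_n;M^{[r]})\to \rmH^*(\GL_n(k);M)\;.\]
Take $M=\Hom_k(F_1(k^n),F_2(k^n))$, with functors of degree at most $d$. It is deduced in \cite[Thm 4]{DT} that $\rmH^i(\GL_n;M^{[r]})\simeq\rmH^i(\GL_n(k);M)$ for $i<2p^r$, provided
\[n\ge\max\{dp^r,\;4p^r+2d+1\}\;.\]
For a fixed $n$ this only concerns representations of degree less than $n/2$, and the question of small $n$ is raised in \cite{DT}. Our first result removes every condition on the coefficients.

\begin{thmintro}\label{thm-1}
Let $k$ be an infinite perfect field of characteristic $p$, let $n\ge1$, and let $M$ be any finite-dimensional rational $\GL_n$-module. The map
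\[\Phi:\rmH^i_\gen(\GL_n;M)\to\rmH^i(\GL_n(k);M)\]
is injective for all $i$, and it is bijective for $i\le n$. Its source is equal to $\rmH^i(\GL_n;M^{[r]})$ as soon as $r\ge i$.
\end{thmintro}

The range $i\le n$ is the classical stable range for \emph{constant} coefficients \cite{NS}. Here it holds for all coefficients at once. The theorem of Djament and Touz\'e is recovered from the case $n\gg d$ (corollary \ref{cor-functors}), and our proof does not use it.

We deduce theorem \ref{thm-1} from a result on reductive groups, in which the field of definition and the field of coefficients may differ. Assume that:
\begin{itemize}
\item $\FF$ is an infinite perfect field of characteristic $p$, and $k$ is algebraically closed;
\item $\phi_1,\dots,\phi_m:\FF\to k$ are field morphisms which are \emph{independent}, that is, $\phi_i\ne\phi_j^{p^r}$ for all $i\ne j$ and all $r\in\mathbb{Z}$.
\end{itemize}
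For an $\FF$-group $G$, let $G'$ be the product of the $m$ base changes of $G$ along the $\phi_j$. Then $G(\FF)$ is a subgroup of $G'(k)$, and we have again a comparison map $\Phi:\rmH^*_\gen(G';M)\to\rmH^*(G(\FF);M)$.

\begin{thmintro}\label{thm-2}
Let $G$ be a connected reductive $\FF$-group with split radical, whose derived group is absolutely almost simple of $\FF$-rank $\ell\ge1$. Put $e=\ell+1$ if $G$ is split of type $A$, $D$ or $E$ and is not the product of $\SL_2$ with a torus. Put $e=\ell$ otherwise. Then for every finite-dimensional rational $G'$-module $M$, the map
\begin{equation}\label{eq-cup}
\bigoplus_{a+b=i}\rmH^a_\gen(G';M)\otimes_k\rmH^b(G(\FF);k)\to\rmH^i(G(\FF);M)\;,\quad x\otimes y\mapsto\Phi(x)\cup y
\end{equation}
is bijective for $i\le e$ and injective for $i=e+1$. If $G$ is split, then $\Phi$ is injective in every degree.
\end{thmintro}

The proof studies the cohomology of $G(\FF)$ with coefficients in the perfected coordinate ring of $G'$. This cohomology is a representation of $G'(k)$, and the point is to show that it is a trivial one in degrees at most $e$. The Tits building expresses it in terms of modules induced from parabolic subgroups, whose weights can be bounded.

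\subsection*{Consequences for classical groups and additive functors}
Theorem \ref{thm-2} applies to the exceptional groups, to special orthogonal groups, and to $\GL_n(D)$ for a central division algebra $D$ of finite dimension. For $\Sp_{2n}$ in odd characteristic it shows that $\Phi$ is bijective in degrees at most $n$ (corollary \ref{cor-Sp}).

Allowing several embeddings covers the coefficients $\pi^*F_1\otimes\rho^*F_2$ of the generalized comparison theorem \cite[Thm 6.1]{DT}, when the source category is $\Vect_\FF$ and the additive functors $\pi$, $\rho$ have finite-dimensional values (remark \ref{rk-additive}). We do not treat arbitrary additive categories. If $G$ is split and simply connected, then \emph{every} finite-dimensional $k$-linear representation of $G(\FF)$ is a rational $G'$-module for a suitable family of embeddings, by the work of Borel--Tits \cite{BT73} and Seitz \cite{Seitz}.

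\subsection*{Relations with other results and open questions}

\subsubsection*{Earlier comparison theorems}
Over big finite fields, generic and discrete cohomology were compared in every rank by Cline, Parshall, Scott and van der Kallen \cite{CPSvdK}. Their bounds were improved in \cite{BNP}, and their theorem was recently carried over to functors on spaces of bounded dimension \cite{Janowicz}. These results do not reach infinite fields with small finite subfields. Stable ranges independent of the coefficients are proved in \cite{MPPRW} for other families of groups, in characteristic zero. The case $M=k$ of theorem \ref{thm-1} is known and is an input to our proof. For this particular $M$ and algebraically closed fields, \cite{GKRW} gives a better range.

\subsubsection*{Origin of the methods}
Restriction to a Borel subgroup comes from \cite{CPSvdK}, and the use of the coordinate ring as a universal coefficient from \cite{BNP}. Killing the homology of a unipotent radical with a torus is a technique of Quillen and of Nesterenko--Suslin \cite{NS}; we combine it with a lemma of Bhatt and Scholze \cite{BS}. Deriving the triviality of an action from parabolic subgroups is in the spirit of \cite{SW}. Lemma \ref{lm-weights} rests on Kempf's Cousin complex \cite{Kempf}, and a related triviality statement in type $A$ appears in \cite{RV}. The homology of Steinberg modules with constant coefficients is studied in \cite{APS,GKRW}.

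\subsubsection*{Comparison in all degrees}
The statement one would like to have is that $\Phi$ is bijective in all degrees for all split groups. We neither prove nor disprove it, and we do not claim that our range is optimal. For $M=k$ it would say that $\GL_n(\FF)$ is acyclic modulo $p$ for all $n$, an analogue at the characteristic of the Friedlander--Milnor conjecture. Remark \ref{rk-all} reduces it to a vanishing statement for Steinberg modules.

\section{Recollections of algebraic groups}

Until section \ref{sec-special}, we keep the fields $\FF$, $k$ and the independent morphisms $\phi_j$ of theorem \ref{thm-2}. Unadorned tensor products are over $k$.

\subsection{Perfect groups and generic cohomology}
A function on a $k$-variety is \emph{perfectly regular} if one of its $p^r$-th powers is regular. The perfectly regular functions on a linear algebraic group $H$ form the coordinate ring of an affine group scheme $H_{\mathrm{perf}}$, with the same $k$-points as $H$. Modules over $H_{\mathrm{perf}}$ are comodules over this ring, so they are unions of finite-dimensional submodules. We put
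\[\rmH^*_\gen(H;M)=\rmH^*(H_{\mathrm{perf}};M)\;.\]
If $H$ is defined over $\Fp$, the coordinate ring of $H_{\mathrm{perf}}$ is the colimit of $\OO(H)$ along the Frobenius morphism. The Hochschild complex then shows that $\rmH^*_\gen(H;M)=\colim_r\rmH^*(H;M^{[r]})$. In general the same holds with relative Frobenius morphisms. The map $\Phi$ is restriction of cochains.

The following facts of \cite[I.4--I.6, II.4]{Jantzen} pass to the colimit, so they hold for algebraic groups and for their perfections.
\begin{enumerate}
\item[(P1)] Modules over a torus are direct sums of characters. For the perfection of a torus $S$, the characters form the group $X(S)[1/p]$.
\item[(P2)] A closed normal subgroup $N$ of $H$ gives a Hochschild--Serre spectral sequence, and the coordinate ring of $H$ is $N$-acyclic.
\item[(P3)] Let $B\subset P\subset G$ be a Borel and a parabolic subgroup of a connected reductive group. Then $\mathrm{R}\!\ind_P^Gk=k$, and $\mathrm{R}\!\ind_P^GV=\mathrm{R}\!\ind_B^GV$ for all $P$-modules $V$. Moreover $\rmH^*(G;M)\simeq\rmH^*(B;M)$ for all $G$-modules $M$, and $\rmH^{>0}(G;k)=0$.
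\end{enumerate}
A module is \emph{trivial} if the group acts as the identity on it. For a connected reductive group or its perfection, this means that all weights are zero, because the maximal tori generate the group. Thus trivial modules are stable under subquotients, extensions and filtered colimits.

\subsection{Field embeddings and density}
For an $\FF$-variety $X$, let $X'$ be the product of its base changes along the $\phi_j$. If $H$ is an $\FF$-group, the bold letter $\bH$ denotes $H'_{\mathrm{perf}}$.

\begin{lm}\label{lm-dense}
Let $\psi_1,\dots,\psi_u$ be independent morphisms from $\FF$ to an algebraically closed field $\Omega$.
\begin{enumerate}
\item The image of $\FF$ is Zariski dense in $\Omega^u$.
\item If $a_i\in\mathbb{Z}[1/p]$ and $\prod_i\psi_i(t)^{a_i}=1$ for all $t\in\FF^\times$, then all the $a_i$ are zero.
\item If $X$ is a unirational $\FF$-variety, then $X(\FF)$ is dense in $X'$.
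\end{enumerate}
\end{lm}
\begin{proof}
If the image were not dense, a nonzero additive polynomial would vanish on it, by Artin's theorem \cite[VI \S12]{Lang}. This would be a linear relation between the morphisms $\psi_i^{p^r}$. These are pairwise distinct since $\FF$ is infinite, so there is no such relation. This proves (1), and (2) follows. By (1), assertion (3) holds for open subsets of affine spaces, and it passes to the target of a dominant morphism.
\end{proof}

Connected linear groups over $\FF$ are unirational \cite[18.2]{Borel}. For such a group $H$ and any $\bH$-module $M$, we therefore have $M^{H(\FF)}=M^{\bH}$.

\subsection{Parabolic subgroups and Steinberg modules}\label{subsec-par}
Let $G$ be a connected reductive $\FF$-group, let $S$ be a maximal split torus, and let $\Delta$ be a basis of the relative root system. We refer to \cite[\S21]{Borel} and \cite[\S3]{BT65} for the following facts.

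Each $I\subset\Delta$ defines a parabolic subgroup $P_I=L_I\ltimes U_I$, which we choose to contain the \emph{negative} root groups. Let $Z_I$ be the largest subtorus of $S$ on which the roots in $I$ are trivial. It is central in $L_I$, and we put $\bar L_I=L_I/Z_I$. By Hilbert's theorem 90, $\bar L_I(\FF)=L_I(\FF)/Z_I(\FF)$.

For each $\beta\in\Delta$ we fix a cocharacter $\gamma_\beta$ of $S$ which pairs positively with $\beta$ and trivially with the other elements of $\Delta$. If $\beta\notin I$, then $\gamma_\beta$ takes values in $Z_I$. The group $U_I$ has an $S$-stable central series with quotients $\Ga$. The torus $S$ acts on these quotients by roots which pair positively with $-\sum_{\beta\notin I}\gamma_\beta$.

Let $\St_I$ be the Steinberg module of $L_I(\FF)$ over $k$, that is, the top reduced homology of its Tits building. It is a module over $\bar L_I(\FF)$, hence over $P_I(\FF)$, and $\St_\emptyset=k$. We write $\St=\St_\Delta$, and $\Ind$ for induction of discrete groups. The next lemma is well known.

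\begin{lm}\label{lm-resolution}
The $G(\FF)$-module $k$ has a resolution whose term of degree $j$ is
\[\bigoplus_{|I|=j}\Ind_{P_I(\FF)}^{G(\FF)}\St_I\;.\]
\end{lm}
\begin{proof}
For $J\subset\Delta$, let $C(J)$ be the cochain complex whose term of degree $j$ is the sum of the $k[G(\FF)/P_I(\FF)]$ for $I\subset J$ and $|I|=j$. Its differential is the signed sum of the projections. It is induced from the augmented chain complex of the building of $L_J$. By the Solomon--Tits theorem, its only cohomology is $\Ind_{P_J(\FF)}^{G(\FF)}\St_J$, in degree $0$.

Forgetting summands gives chain maps $C(J)\to C(J\setminus\{\beta\})$, which form a cube. The total complex of this cube is quasi-isomorphic to a complex with the terms of the statement. Now filter it by $|I|$. The piece indexed by $I$ is the tensor product of $k[G(\FF)/P_I(\FF)]$ with the complex of the cube of all $J\supset I$, so it is acyclic unless $I=\Delta$. The remaining piece is $k$, in degree $0$.
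\end{proof}

\section{Cohomology of solvable groups}

Throughout the section, $S$ is a split $\FF$-torus with a cocharacter $\gamma$. A connected unipotent $\FF$-group $U$ with an action of $S$ is \emph{positive} if it has an $S$-stable central series with quotients $\Ga$, on which $S$ acts by characters $\alpha$ satisfying $\langle\alpha,\gamma\rangle>0$. We will prove the following result.

\begin{pr}\label{pr-solvable}
Let $N=S\ltimes U$ with $U$ positive. For every finite-dimensional $\bN$-module $M$ and every $i$, the map $\rmH^i(\bN;M)\to\rmH^i(N(\FF);M)$ is an isomorphism of finite-dimensional vector spaces.
\end{pr}

\subsection{Vector groups}
Let $W=\Ga^t$, with $S$ acting on the factors by characters $\alpha_i$ such that $\langle\alpha_i,\gamma\rangle>0$. We call $W$ a \emph{positive vector group}. Put $E=k\otimes_{\Fp}W(\FF)$, and let $Y$ be the space of additive perfectly regular functions on $W'$. A basis of $Y$ is given by the $p^r$-th powers of the coordinates, for $r\in\mathbb{Z}$. These pair with $E$ as the linear forms $w\mapsto\phi_j(w_i)^{p^r}$.

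Let $\Gamma$ denote divided powers. If $p$ is odd, then by \cite[V.6]{Brown} and \cite[I.4.27]{Jantzen}
\begin{equation}\label{eq-vector}
\rmH_*(W(\FF);k)=\Lambda(E)\otimes\Gamma(E)\;,\qquad\rmH^*(\bW;k)=\Lambda(Y)\otimes\Sym(Y)\;.
\end{equation}
The exterior generators have degree $1$ and the other generators have degree $2$. If $p=2$, the exterior factors are omitted and the generators have degree $1$.

In both cases the comparison map is induced by the pairing of $Y$ with $E$. Indeed it is multiplicative, and the assertion is clear in degree $1$. For $p$ odd and a basis element $y$, the generator of degree $2$ indexed by $y^p$ is, up to sign, the pullback along $y$ of the extension of Witt vectors of length two. In this abelian extension, multiplication by $p$ is given by $y^p$, as required.

\begin{lm}\label{lm-vector}
For every character $\chi$ of $\bS$ and all $a$, $b$, the map
\[\rmH^a(\bS;\rmH^b(\bW;\chi))\to\rmH^a(S(\FF);\rmH^b(W(\FF);\chi))\]
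is an isomorphism of finite-dimensional vector spaces.
\end{lm}
\begin{proof}
Let $F$ be a tensor product of exterior and divided powers, and let $F^\sharp$ be the corresponding product of exterior and symmetric powers. By \eqref{eq-vector} and (P1), it suffices to prove that the pairing induces a quasi-isomorphism
\begin{equation}\label{eq-F}
(F^\sharp(Y)\otimes\chi)^{\bS}\to\mathrm{R}\!\Hom_{k[S(\FF)]}(F(E),\chi)
\end{equation}
with finite-dimensional source. We use the exact Koszul complexes
\[0\to\Gamma^c\to\Gamma^{c-1}\otimes\Lambda^1\to\cdots\to\Lambda^c\to0\]
and their duals. By induction on $c$, they reduce the problem to products of divided powers. Then we decompose $E$ according to the factors of $W$. This allows us to replace $F(E)$ by
\[R=\Gamma^{c_1}(E_1)\otimes\cdots\otimes\Gamma^{c_u}(E_u)\;,\]
where each $E_i$ is a copy of $k\otimes_{\Fp}\FF$, on which $s\in S(\FF)$ acts as multiplication by $\alpha_i(s)$. Here the $\alpha_i$ have been reindexed, with possible repetitions.

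The space $R$ is the ring of invariants of $\Sigma=\prod\mathfrak{S}_{c_i}$ in the perfect ring $\bigotimes E_i^{\otimes c_i}$. So it is a perfect ring. The group $S(\FF)$ acts on it through multiplication by units, which makes $R$ an algebra over $k[S(\FF)]$. This group algebra is perfect too, because $S(\FF)$ is uniquely $p$-divisible. By \cite[Lm 3.16]{BS}, two perfect algebras over a perfect ring have no higher $\Tor$. Hence the target of \eqref{eq-F} is concentrated in degree zero, where it is the dual of
\[R_\chi=R\otimes_{k[S(\FF)]}\chi\;.\]
The ring $R_\chi$ is perfect, and in particular reduced. We now find its points.

Let $\Omega$ be an algebraically closed extension of $k$, and let $c=\sum c_i$. The morphisms of $k$-algebras $R\to\Omega$ correspond to the $\Sigma$-orbits of $c$-tuples $(\psi_v)$ of field morphisms $\FF\to\Omega$. Let $i(v)$ be the index of the block containing $v$. A morphism factors through $R_\chi$ if and only if
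\begin{equation}\label{eq-points}
\prod_v\psi_v(\alpha_{i(v)}(s))=\chi(s)\quad\text{for all $s\in S(\FF)$.}
\end{equation}
For $s=\gamma(t)$ this reads $\prod_v\psi_v(t)^{n_v}=\prod_j\phi_j(t)^{a_j}$, with integers $n_v>0$ and with $a_j\in\mathbb{Z}[1/p]$. Group the $\psi_v$ according to their classes modulo Frobenius. Since the $n_v$ are positive, lemma \ref{lm-dense}(2) shows that each $\psi_v$ has the form $\phi_j^{p^{r_v}}$. It also shows that $\sum n_vp^{r_v}=a_j$, where the sum is over the $v$ attached to $\phi_j$.

Such an equation has finitely many solutions $(r_v)$: its largest term lies between $a_j/c$ and $a_j$, and one concludes by induction on the number of terms. Thus $R_\chi$ has finitely many points, all of them $k$-rational. Being reduced, it is a finite product of copies of $k$, and the evaluations at these points form a basis of its dual.

By density, a tuple of Frobenius twists of the $\phi_j$ satisfies \eqref{eq-points} exactly when the corresponding monomial of $F^\sharp(Y)$ gives an $\bS$-invariant of $F^\sharp(Y)\otimes\chi$. The map \eqref{eq-F} sends this monomial to the evaluation at the tuple. So it maps a finite basis bijectively onto a basis.
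\end{proof}

\subsection{Proof of proposition \ref{pr-solvable}}\label{subsec-induction}
The composition factors of $M$ are characters of $\bS$, so we may assume that $M=\chi$. We prove a stronger assertion by induction on $\dim U$. For every positive vector group $W$, on which $N$ acts through $S$, and for all $a$, $b$, the map
\begin{equation}\label{eq-strong}
\rmH^a(\bN;\rmH^b(\bW;\chi))\to\rmH^a(N(\FF);\rmH^b(W(\FF);\chi))
\end{equation}
is an isomorphism of finite-dimensional spaces. The proposition is the case $W=0$, and the case $U=1$ is lemma \ref{lm-vector}.

If $U\ne1$, let $Z\simeq\Ga$ be the last term of its central series. Then $(N/Z)(\FF)=N(\FF)/Z(\FF)$. The map \eqref{eq-strong} is the abutment of a morphism of Hochschild--Serre spectral sequences, which is given on the second page by
\[\rmH^*\big(\bN/\bZ;\rmH^c(\bZ;\rmH^b(\bW;\chi))\big)\to\rmH^*\big((N/Z)(\FF);\rmH^c(Z(\FF);\rmH^b(W(\FF);\chi))\big)\;.\]
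Since $Z$ is central in $U$, the group $N/Z$ acts on the coefficients through $S$. By the K\"unneth formula, this map is a direct summand of the map \eqref{eq-strong} for the group $N/Z$ and the positive vector group $Z\times W$, with $b+c$ in place of $b$. The induction hypothesis applies to the latter. \qed

\section{An auxiliary complex}

\subsection{Construction and first properties}
Let $H$ be a connected linear $\FF$-group, let $X$ be a $k[H(\FF)]$-module, and let $Q\to X$ be a free resolution. For an $\bH$-module $M$, we denote by $\Hom^f(Q,M)$ the complex of $H(\FF)$-equivariant maps with finite-dimensional image. If $Q_i$ is free on a set $\Sigma$, its term of degree $i$ is $k^\Sigma\otimes M$. Its cohomology is
\[\colim_V\Ext^*_{H(\FF)}(X,V)\;,\]
where $V$ runs over the finite-dimensional submodules of $M$. We define
\[\D_H(X)=\Hom^f(Q,\OO(\bH))\;,\]
where $H(\FF)$ acts on $\OO(\bH)$ by left translations. Right translations make it a complex of injective $\bH$-modules. It is well defined up to homotopy, and $\D_H$ turns short exact sequences into distinguished triangles. The standard isomorphism $(\OO(\bH)\otimes M)^{\bH}\simeq M$ gives
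\begin{equation}\label{eq-universal}
(\D_H(X)\otimes M)^{\bH}\simeq\Hom^f(Q,M)\;.
\end{equation}
The terms of $\D_H(X)\otimes M$ are injective, so the left-hand side computes the hypercohomology of this complex.

We now use the notations of section \ref{subsec-par}.

\begin{lm}\label{lm-parabolic}
Let $P=P_I$ and $\bar L=\bar L_I$. For every $\bar L(\FF)$-module $X$, there is an isomorphism in the derived category of $\bG$-modules
\[\D_G\big(\Ind_{P(\FF)}^{G(\FF)}X\big)\simeq\mathrm{R}\!\ind_{\bP}^{\bG}\D_{\bar L}(X)\;.\]
\end{lm}
\begin{proof}
Let $Q$ be a free resolution of $X$ over $P(\FF)$. By Shapiro's lemma, the left-hand side is $\Hom^f(Q,\OO(\bG))$. By \eqref{eq-universal} this is $(\D_P(X)\otimes\OO(\bG))^{\bP}=\mathrm{R}\!\ind_{\bP}^{\bG}\D_P(X)$. It remains to show that inflation $\D_{\bar L}(X)\to\D_P(X)$, which is $\bP$-equivariant, is a quasi-isomorphism.

Let $N=Z_I\ltimes U_I$, so that $P/N=\bar L$. For each finite-dimensional submodule $V$ of $\OO(\bP)$, there is a spectral sequence
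\[\Ext^a_{\bar L(\FF)}(X,\rmH^b(N(\FF);V))\Rightarrow\Ext^{a+b}_{P(\FF)}(X,V)\;.\]
By proposition \ref{pr-solvable}, the space $\rmH^b(N(\FF);V)=\rmH^b(\bN;V)$ is finite-dimensional. If $b>0$, the colimit of these spaces over $V$ is zero by (P2). Each of them is therefore mapped to zero in a later one, and the row $b$ vanishes in the colimit. For $b=0$, the spaces $V^{\bN}$ are cofinal among the finite-dimensional submodules of $\OO(\bar{\mathbf{L}})$. The colimit spectral sequence gives the result.
\end{proof}

\subsection{Weights of induced modules}

\begin{lm}\label{lm-weights}
Let $G$ be as in theorem \ref{thm-2}, and let $V$ be a $\bP_I$-module on which $\bZ_I$ acts trivially. Then $\mathrm{R}^a\!\ind_{\bP_I}^{\bG}V$ is a trivial module for $a<\ell-|I|$.
\end{lm}
\begin{proof}
Choose a maximal torus and a Borel subgroup with $S'\subset\mathsf{T}\subset\mathsf{B}\subset P'_\emptyset$. We declare the roots of $\mathsf{B}$ to be negative, and we view each $\gamma_\beta$ diagonally as a cocharacter of $\mathsf{T}$. A simple root of $G'$ restricts either to zero or to an element of $\Delta$. It pairs positively with $\gamma_\beta$ if it restricts to $\beta$, and trivially otherwise. Each of the $m$ irreducible components of the root system of $G'$ has a simple root restricting to $\beta$.

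We may assume $V$ finite-dimensional. Then $\mathrm{R}^a\!\ind_{\bP_I}^{\bG}V$ is a colimit of the modules $\mathrm{R}^a\!\ind_{P_I'}^{G'}V^{[r]}$ with their weights divided by $p^r$. By (P3) and d\'evissage, it suffices to prove that
\[\mathrm{R}^a\!\ind_{\mathsf{B}}^{G'}\nu=\rmH^a(G'/\mathsf{B};\mathcal{L}(\nu))\]
is trivial for every character $\nu$ of $\mathsf{T}$ which is trivial on $Z_I'$. As $Z_I$ contains the radical of $G$, such a character lies in the rational span of the roots. It also satisfies $\langle\nu,\gamma_\beta\rangle=0$ for $\beta\notin I$.

We first recall from \cite{Kempf} why each weight $\mu$ of this cohomology group satisfies $\mu\le w\nu$ for some Weyl group element $w$ of length $a$. Let $\mathsf{U}^+$ be the unipotent group with the positive roots. The cell $\mathsf{U}^+w\mathsf{B}/\mathsf{B}$ lies in the open affine space $w\mathsf{U}^+\mathsf{B}/\mathsf{B}$. This space has coordinates $x_\delta$ of weight $-\delta$, indexed by the images $\delta$ of the positive roots under $w$, and $\mathcal{L}(\nu)$ has a generator of weight $w\nu$ on it. The cell is defined by the equations $x_\delta=0$ for $\delta<0$, whose number is the length of $w$.

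So the local cohomology of $\mathcal{L}(\nu)$ along the cell is concentrated in the degree equal to this length. It has a basis of monomials whose exponents are negative for $\delta<0$ and nonnegative for $\delta>0$. All these monomials have weight at most $w\nu$. Filtering $G'/\mathsf{B}$ by the codimension of the cells proves the bound on $\mu$.

A reduced expression of $w$ involves at most $a<\ell-|I|$ simple reflections. Hence $w$ fixes $\gamma_\beta$ for some $\beta\notin I$, and
\[\langle\mu,\gamma_\beta\rangle\le\langle w\nu,\gamma_\beta\rangle=\langle\nu,\gamma_\beta\rangle=0\;.\]
Suppose that $\mu$ is dominant. In an irreducible root system, a nonzero dominant weight has a positive coefficient on every simple root. So a nonzero component of $\mu$ would force $\langle\mu,\gamma_\beta\rangle>0$. Thus zero is the only possible dominant weight, and the module is trivial.
\end{proof}

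\section{Extensions of Steinberg modules in low degrees}

The purpose of this section is to prove the following vanishing result. Its second part is only needed to pass from $\ell$ to $\ell+1$ in theorem \ref{thm-2}.

\begin{pr}\label{pr-St}
Let $G$ be a connected reductive $\FF$-group with $\Delta\ne\emptyset$, and let $M$ be a finite-dimensional $\bG$-module.
\begin{enumerate}
\item $\Hom_{G(\FF)}(\St,M)=0$.
\item Assume that $G$ is split and simply laced, and that no root is a proper multiple of a character. Then $\Ext^1_{G(\FF)}(\St,M)=0$.
\end{enumerate}
\end{pr}

Part (1) holds because $\St$ is infinite-dimensional, and irreducible by the theorem of Putman and Snowden \cite{PS}.

We prove (2) by induction on $|\Delta|$. Write $T=S$, $B=P_\emptyset$ and $U=U_\emptyset$. All these groups are defined over $\Fp$. Over any field of definition, the restriction of $\St$ to $P_I$ is induced from the module $\St_I$ over $L_I$ \cite[Prop 1.1]{Reeder}. Hence
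\begin{equation}\label{eq-Reeder}
\Ext^*_{P_I(\FF)}(\St,M)\simeq\Ext^*_{L_I(\FF)}(\St_I,M)\;.
\end{equation}
By (1) and the induction hypothesis, these groups vanish in degrees $0$ and $1$ when $\emptyset\ne I\ne\Delta$.

In ranks one and two, the problem is a system of algebraic identities. We transfer it by density to a finite field $\Fq\subset k$. There the Steinberg module $\St(\Fq)$ is projective, being free over the Sylow subgroup $U(\Fq)$. We do not need $\Fq$ to be contained in $\FF$.

\subsection{Rank one}
The kernel $Z$ of the root is a split torus, and $G(\FF)/Z(\FF)=\PGL_2(\FF)$. By proposition \ref{pr-solvable}, $\rmH^*(Z(\FF);M)=M^{\bZ}$. So we may assume that $G=\PGL_2$.

Let $C_j$ be the vector space on the $(j+1)$-tuples of distinct points of $\mathbb{P}^1(\FF)$, with the simplicial differential. Then $\cdots\to C_3\to C_2\to C_1\to\St\to0$ is exact. Its analogue over $\Fq$ is exact at the displayed places when $q$ is large. Moreover $\Ext^1_{G(\FF)}(C_1,M)=\rmH^1(T(\FF);M)=0$. We must therefore show that every equivariant cocycle $f:C_2\to M$ is the coboundary of an equivariant map $C_1\to M$.

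The group $G$ acts simply transitively on triples, so $f(g0,g1,g\infty)=gy$ for some $y\in M$. The same formula defines a perfectly regular function on triples for $G'$. By lemma \ref{lm-dense}(3), applied to the variety of $4$-tuples of distinct points, this function is still a cocycle.

The weights of $M$ are elements $(a_j)$ of $\mathbb{Z}[1/p]^m$. Choose integers $r_j\ge0$ such that $\sum a_jp^{r_j}$ is a nonzero integer for each nonzero weight of $M$. Then choose $q$ large, with $q-1$ greater than the absolute values of these integers. Embed $G(\Fq)$ in $G'(k)$ through the morphisms $x\mapsto x^{p^{r_j}}$. Then $M^{T(\Fq)}=M^{\bT}$.

The vector $y$ defines an equivariant cocycle on triples of points of $\mathbb{P}^1(\Fq)$. Since $\St(\Fq)$ is projective, it is the coboundary of an equivariant function $h$ on pairs. We have $h(g0,g\infty)=gv$ for some $v\in M^{T(\Fq)}=M^{\bT}$. This formula also defines an equivariant function $h$ over $\FF$. The relation
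\[y=h(1,\infty)-h(0,\infty)+h(0,1)\]
only involves elements of $G(\Fp)$, so it holds over $\FF$. By equivariance, $f$ is the coboundary of $h$.

\subsection{Rank two}
Let $\Delta=\{\alpha,\beta\}$. Over $K=\FF$ or $K=\Fq$, the building gives an exact sequence
\[0\to\St\to k[G(K)/B(K)]\to k[G(K)/P_\alpha(K)]\oplus k[G(K)/P_\beta(K)]\to k\to0\;.\]
We tensor it with $\St$. Suppose that $\Hom$ and $\Ext^1$ from $\St$ to $M$ vanish over both $P_\alpha(K)$ and $P_\beta(K)$. Then the long exact sequences identify $\Ext^1_{G(K)}(\St,M)$ with the kernel of the restriction map
\begin{equation}\label{eq-rank2}
\Hom_{G(K)}(k[G(K)/B(K)]\otimes\St,M)\to\Hom_{G(K)}(\St\otimes\St,M)\;.
\end{equation}
The supposition holds for $K=\FF$ by \eqref{eq-Reeder}. It also holds for $K=\Fq$, embedded diagonally, when $q>\dim M$. Indeed the Steinberg modules of $L_\alpha(\Fq)$ and $L_\beta(\Fq)$ are projective, and irreducible of dimension $q$. In particular \eqref{eq-rank2} is injective over such a finite field. We have to prove that it is injective over $\FF$.

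Let $A=\sum_w\varepsilon(w)\,wB$ be the class of the standard apartment, where $\varepsilon$ is the sign. The elements $uA$, for $u\in U(K)$, form a basis of $\St$, and $uA$ contains exactly one chamber opposite to $B$. So the source of \eqref{eq-rank2} is $M^{T(K)}$. A vector $v$ in it defines an equivariant function on pairs of opposite chambers, by $v(gB,gw_0B)=gv$, where $w_0$ is the longest element. The corresponding morphism is
\[f_v(c\otimes x)=\sum_{c'\text{ opposite to }c}x(c')\,v(c,c')\;,\]
where $x(c')$ is the coefficient of $c'$ in $x$. The elements $A\otimes uA$ generate $\St\otimes\St$. Therefore $v$ is in the kernel of \eqref{eq-rank2} if and only if
\begin{equation}\label{eq-identity}
\sum_{wB\text{ opposite to }uw'B}\varepsilon(ww')\,v(wB,uw'B)=0\quad\text{for all $u\in U(K)$.}
\end{equation}

We partition $U$ into locally closed $\Fp$-subvarieties on which the set of pairs $(w,w')$ in this sum is constant. In type $A_1\times A_1$, we use the vanishing or nonvanishing of the two coordinates. In type $A_2$, write $u$ as a unitriangular matrix with entries $x$, $y$ next to the diagonal and $z$ in the corner. Opposition is decided by the minors of $u$, so we use the vanishing or nonvanishing of $x$, $y$, $z$ and $xy-z$. In both cases every stratum is isomorphic to an open subset of an affine space.

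Let $v\in M^{T(\FF)}=M^{\bT}$ satisfy \eqref{eq-identity} over $\FF$. For each stratum $C$, the left-hand side of \eqref{eq-identity} extends to a perfectly regular function on $C'$. By lemma \ref{lm-dense}(3) this function vanishes identically. Hence \eqref{eq-identity} holds over $\Fq$, and $v=0$.

\subsection{Higher rank}
Let $|\Delta|\ge3$, and consider an extension of $\St$ by $M$. By \eqref{eq-Reeder} it has a unique $P_I(\FF)$-equivariant splitting $s_I$ for each $I$ with $\emptyset\ne I\ne\Delta$. Uniqueness gives $s_{\{\alpha\}}=s_{\{\alpha,\beta\}}=s_{\{\beta\}}$ for all simple roots $\alpha$ and $\beta$. The groups $P_{\{\alpha\}}(\FF)$ generate $G(\FF)$, so this common splitting is $G(\FF)$-equivariant. This finishes the proof of proposition \ref{pr-St}. \qed

\section{The unstable comparison theorem}

Throughout the section, $G$ and $e$ are as in theorem \ref{thm-2}. We denote by $\mathcal{H}^i$ the $i$-th cohomology of $\D_G(k)$.

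\subsection{Triviality of the action}

\begin{thm}\label{thm-trivial}
The $\bG$-module $\mathcal{H}^i$ is trivial for $i\le e$.
\end{thm}
\begin{proof}
Let $\mathcal{S}_I^c$ be the $c$-th cohomology of $\D_{\bar L_I}(\St_I)$. By lemmas \ref{lm-resolution} and \ref{lm-parabolic}, the module $\mathcal{H}^i$ is an iterated extension of subquotients of the modules
\begin{equation}\label{eq-terms}
\mathrm{R}^a\!\ind_{\bP_I}^{\bG}\mathcal{S}_I^c\;,\qquad a+c+|I|=i\;.
\end{equation}
We check that each of them is trivial when $i\le e$.

Let $c=0$. If $I\ne\emptyset$, then $\mathcal{S}^0_I=0$ by proposition \ref{pr-St}(1). By density $\mathcal{S}^0_\emptyset=k$, and in that case \eqref{eq-terms} is trivial by (P3).

Let $c=1$ and $e=\ell+1$. The roots of $G$ are then indivisible. For $\ell\ge2$ this is because each root pairs to $-1$ with some coroot, and for $\ell=1$ it is because products of $\SL_2$ with a torus are excluded. They remain indivisible for $\bar L_I$, whose character lattice is smaller. So $\mathcal{S}^1_I=0$ for $I\ne\emptyset$, by proposition \ref{pr-St}(2). Also $\mathcal{S}^1_\emptyset=0$, because $\bar L_\emptyset$ is the trivial group.

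In all remaining cases $c>e-\ell$, hence $a+|I|<\ell$. The torus $\bZ_I$ acts trivially on $\mathcal{S}^c_I$, which is a module over $\bar{\mathbf{L}}_I$. So lemma \ref{lm-weights} applies.
\end{proof}

\subsection{Proof of theorem \ref{thm-2}}
We compute $\D=\D_G(k)$ with the bar resolution. By \eqref{eq-universal}, its subcomplex of invariants is the cochain complex $C=C^*(G(\FF);k)$. Let $\iota:C\to\D$ be the inclusion. There is a hypercohomology spectral sequence
\[\rmH^a(\bG;\mathcal{H}^b)\Rightarrow\rmH^{a+b}(G(\FF);k)\;,\]
whose edge map is induced by $\iota$. By theorem \ref{thm-trivial} and (P3), its terms with $a>0$ and $b\le e$ vanish. So $\iota$ is bijective on cohomology in degrees at most $e$, and injective in degree $e+1$. In other words, the cone of $\iota$ has no cohomology in degrees at most $e$.

The same is then true of the hypercohomology of the cone tensored with $M$. Therefore the map
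\[\rmH^*(\bG;M)\otimes\rmH^*(G(\FF);k)=\rmH^*(\bG;C\otimes M)\to\rmH^*(\bG;\D\otimes M)=\rmH^*(G(\FF);M)\]
is bijective in degrees at most $e$, and injective in degree $e+1$.

This map is $\rmH^*(G(\FF);k)$-linear, because $\iota$ is a map of differential graded $C$-modules. Its restriction to $\rmH^*(\bG;M)\otimes1$ is defined for all $\bG$-modules $M$ if one uses $\Hom^f$ in the target. It is a morphism of $\delta$-functors which is the identity in degree zero, so it equals $\Phi$. Hence our map is \eqref{eq-cup}.

Finally, let $G$ be split, with Borel subgroup $B$. The composite
\[\rmH^*(\bG;M)\xrightarrow{\Phi}\rmH^*(G(\FF);M)\to\rmH^*(B(\FF);M)\]
factors through $\rmH^*(\mathbf{B};M)$. It is bijective by (P3) and proposition \ref{pr-solvable}. Thus $\Phi$ is injective, with a retraction natural in $M$. \qed

\begin{rk}\label{rk-all}
Let $G$ be split. By \eqref{eq-terms}, the map $\Phi$ is bijective in all degrees and for all $M$ as soon as $\Ext^*_{\bar L_I(\FF)}(\St_I,V)=0$ for all nonempty $I$ and all finite-dimensional $\bar{\mathbf{L}}_I$-modules $V$. For $G=\PGL_2$ this condition is also necessary, since the cokernel of $\Phi$ in degree $i$ is $\Ext^{i-1}_{G(\FF)}(\St,M)$. The first case left open here is $\rmH^3(\PGL_2(\FF);M)$.
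\end{rk}

\section{Special cases of the comparison theorem}\label{sec-special}

In this section $k$ is an infinite perfect field of characteristic $p$, and $\bar k$ is an algebraic closure. Let $G$ be a split reductive group and let $M$ be a finite-dimensional rational module. Rational cohomology commutes with extension of scalars, and the map
\[\bar k\otimes\rmH^i(G(k);M)\to\rmH^i(G(k);\bar k\otimes M)\]
is injective. So $\Phi$ is injective, or bijective, as soon as the comparison map for $\bar k\otimes M$ is. We may thus apply theorem \ref{thm-2} to the single embedding $k\to\bar k$.

\subsection{General linear groups}
The following bound on the number of twists is obtained by the method of \cite{CPSvdK}; see \cite{BNP} for bounds valid in all types. We include a proof because we need it to be independent of $n$.

\begin{lm}\label{lm-twists}
The map $\rmH^i(\GL_n;M^{[r]})\to\rmH^i_\gen(\GL_n;M)$ is bijective for $i\le r$ and injective for $i=r+1$.
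\end{lm}
\begin{proof}
We may work over $\bar k$. The property of being bijective in degrees at most $r$ and injective in degree $r+1$ passes to extensions of modules, and to abutments of spectral sequences. By (P3) and the induction of section \ref{subsec-induction}, it suffices to check it for
\[(\rmH^*(W;k)\otimes p^r\chi)^T\to(\rmH^*(W_{\mathrm{perf}};k)\otimes p^r\chi)^{T_{\mathrm{perf}}}\;.\]
Here $T$ is the diagonal torus, $\chi$ is a character of $T$, and $W$ is the direct product of the root groups of a Borel subgroup.

This map is injective. In the description \eqref{eq-vector}, its cokernel is spanned by monomials which involve a generator of weight $p^j\delta$, with $\delta$ a positive root and $j\le0$. The weight of such a monomial is $-p^r\chi$. It lies in $p^r$ times the root lattice, since this lattice is saturated for $\GL_n$.

Consider the coefficient, in this weight, of a simple root occurring in $\delta$. It is a positive multiple of $p^r$. If the monomial has degree $i$, it is also a sum of at most $i$ powers of $p$, one of which is $p^j$. Adding these powers in base $p$ requires a carry out of each of the positions $0,\dots,r-1$. Each carry lowers the number of terms, so $i\ge r+1$.
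\end{proof}

\begin{proof}[Proof of theorem \ref{thm-1}]
The case $n=1$ is proposition \ref{pr-solvable}. For $n\ge2$, theorem \ref{thm-2} applies with $e=n$. Since $k$ is infinite, $\rmH_i(\GL_n(k);\mathbb{Z})\to\rmH_i(\GL_\infty(k);\mathbb{Z})$ is bijective for $i\le n$ \cite{NS}. Since $k$ is perfect, its positive $K$-groups are uniquely $p$-divisible \cite{Kratzer}, and so $\GL_\infty(k)$ is acyclic modulo $p$; see \cite[Lm 9.4]{DT}. Thus $\rmH^b(\GL_n(k);\bar k)=0$ for $0<b\le n$, and the map \eqref{eq-cup} reduces to $\Phi$ in degrees at most $n$. The last assertion of the theorem is lemma \ref{lm-twists}.
\end{proof}

\subsection{Strict polynomial functors}
We now check that theorem \ref{thm-1} contains the comparison theorem for functors.

\begin{cor}[{\cite[Thm 1]{DT}}]\label{cor-functors}
For all strict polynomial functors $F_1$ and $F_2$ of bounded degree, the map $\Ext^*_\gen(F_1,F_2)\to\Ext^*_{k[\Vect_k]}(F_1,F_2)$ is an isomorphism.
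\end{cor}
\begin{proof}
Assume first that the functors have finite-dimensional values. Fix $r$, and put $M=\Hom_k(F_1(k^n),F_2(k^n))$. Evaluation on $k^n$ gives a commutative square
\[
\begin{tikzcd}
\Ext^i_{\Pp_k}(F_1^{(r)},F_2^{(r)})\ar{r}\ar{d}&\Ext^i_{k[\Vect_k]}(F_1^{(r)},F_2^{(r)})\ar{d}\\
\rmH^i(\GL_n;M^{[r]})\ar{r}&\rmH^i(\GL_n(k);M^{[r]})\;.
\end{tikzcd}
\]
Let $i\le r$ and let $n$ be large. The left arrow is bijective by \cite[Cor 3.13]{FS}. The right arrow is bijective by \cite[Prop 9.3]{DT}, which rests on Scorichenko's theorem and on homological stability, and not on the comparison theorem. The bottom arrow is bijective by theorem \ref{thm-1}. So the top arrow is bijective for $i\le r$.

This range does not depend on the functors. For general $F_1$ and $F_2$, we resolve $F_1$ by sums of standard projectives and $F_2$ by products of standard injectives. The hypercohomology spectral sequences show that the top arrow is bijective for $i<r$. It remains to let $r$ grow.
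\end{proof}

\begin{rk}\label{rk-additive}
Let $\FF$ be an infinite perfect field. An additive functor from $\Vect_\FF$ to $\Vect_{\bar k}$ is determined by a finite-dimensional module over the perfect ring $\bar k\otimes_{\Fp}\FF$. A finite-dimensional quotient of this ring has a surjective, hence bijective, Frobenius endomorphism, so it is reduced. The functor is therefore a finite direct sum of base changes along embeddings $\FF\to\bar k$.

Let $\pi$ and $\rho$ be two such functors, contravariant and covariant respectively. We can choose independent $\phi_j$ such that all the embeddings which occur have the form $\phi_j^{p^r}$ with $r\ge0$. For strict polynomial functors $F_1$, $F_2$ with finite-dimensional values, $M=F_1(\pi(\FF^n))\otimes F_2(\rho(\FF^n))$ is then a rational $(\GL_n)^m$-module. As in the proof of theorem \ref{thm-1}, we obtain
\[\rmH^i(\GL_n(\FF);M)\simeq\rmH^i_\gen((\GL_n)^m;M)\qquad\text{for $i\le n$,}\]
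whatever the degrees of $F_1$ and $F_2$.
\end{rk}

\subsection{Symplectic groups}
The next result removes the dependence on the degree of the coefficients in the symplectic case of \cite[Thm 9.2]{DT}.

\begin{cor}\label{cor-Sp}
Assume that $p$ is odd. For every finite-dimensional rational $\Sp_{2n}$-module $M$, the map $\rmH^i_\gen(\Sp_{2n};M)\to\rmH^i(\Sp_{2n}(k);M)$ is injective for all $i$, and bijective for $i\le n$.
\end{cor}
\begin{proof}
The map $\rmH_i(\Sp_{2n}(k);\mathbb{Z})\to\rmH_i(\Sp_\infty(k);\mathbb{Z})$ is bijective for $i\le n$. This is \cite[Thm 1.3]{SS} for $i\ge3$, and Matsumoto's theorem \cite{Matsumoto} for $i=2$; for $i=1$ both groups vanish. The group $\Sp_\infty(k)$ is acyclic modulo $p$ by \cite[Lm 9.7]{DT}. Theorem \ref{thm-2} now gives the result.
\end{proof}

\end{document}
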